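\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem*{Ass}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\sc\Large Polynomial Complexity of Nested Sampling and Last-Particle Splitting under Local Mixing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Nested sampling, known in rare event simulation as the last-particle method, is a Fleming-Viot type particle system in which a killed particle is reborn at the end of a Markov chain started from a survivor. We prove finite-sample bounds for this algorithm. They are polynomial in the depth $T=\log(1/p)$, where $p$ is the smallest probability to be reached. The chain only has to mix inside each mode, for a logarithmic number of relaxation times, and it may be tuned on the current particles. If the modes have no bottleneck, the output is close in total variation to that of an exact Fleming-Viot system, and order $T$ particles suffice. With bottlenecks, order $T^2$ particles suffice, up to a logarithm, and the exponent $2$ is optimal for tuned chains. We also show that a chain much shorter than its relaxation time cannot be compensated by polynomially many particles.
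\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Context and notation}
Let $\pi$ be a probability measure on a standard Borel space $E$, and let $L\geq0$ be a likelihood or a score. As on any computer, $L$ takes finitely many values $L_0<\dots<L_J$. The integer $J\geq1$ may be huge, since only $\log J$ will matter. Put
$$E_j=\{L\geq L_j\},\quad p_j=\pi(E_j),\quad \eta_j=\pi(\,\cdot\,|E_j),\quad \gamma_j=p_j\eta_j,\quad T=\log(1/p_J).$$
We wish to estimate the rare event probability $p_J$, the evidence $Z=\pi(L)$, and posterior expectations $\pi(L\ph)/Z$. Independent sampling needs about $e^T$ draws to estimate $p_J$, and $T$ is typically proportional to the dimension. The following algorithm is designed to avoid this cost. For each $j\geq1$, it uses a finite family $\calK_j$ of Markov kernels on $E_j$ that leave $\eta_j$ invariant.

\begin{Def}[Nested sampling]\label{def}
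Start from $N\geq2$ independent particles with law $\pi$. For $j=1,\dots,J$:
\begin{itemize}
\item Killing: remove the particles that lie outside $E_j$, and let $\theta_j$ be their proportion. If $\theta_j=1$, stop.
\item Tuning: choose $K_j\in\calK_j$ by any rule that depends on the past of the run, including the current positions.
\item Rebirth: each killed particle independently picks a survivor $x$ uniformly at random, and is reborn with law $K_j(x,\cdot)$.
\end{itemize}
\end{Def}

Levels at which nobody is killed are skipped, so the algorithm just keeps replacing its lowest particle, together with those tied with it. This is Skilling's nested sampling \cite{Sk}, with ties treated as in \cite{FHS}, and also the last-particle method of \cite{GHM}. Let $\eta^N_j$ be the empirical measure after step $j$, and
$$p_j^N=\prod_{i=1}^j(1-\theta_i),\qquad \gamma_j^N=p_j^N\eta_j^N,\qquad Z^N(\ph)=\sum_{j=0}^J(L_j-L_{j-1})\gamma^N_j(\ph),$$
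with $L_{-1}=0$. Once the run has stopped, $p_j^N$, $\eta_j^N$ and $\gamma_j^N$ are zero. The quantity $Z^N(\ph)$ estimates $\pi(L\ph)$, and $Z^N(1)$ is the usual evidence estimator.

Without the kernels, this is a Fleming-Viot system. C\'erou, Delyon, Guyader and Rousset \cite{CDGR1,CDGR2} proved central limit theorems for such systems as $N\to\infty$ with a fixed horizon. A user needs to know how many particles, and how many Markov steps per rebirth, are enough when $T$ is large. Chopin and Robert \cite[Section 4.2]{CR} studied this for exact independent rebirths. They left open whether Markov chain moves bring an additional curse of dimensionality. This is the question we answer.

\paragraph{Main assumptions}
Each $E_j$ is divided into at most $k$ \emph{modes}, which the chain does not leave. Modes may split and disappear as $j$ grows. Each mode is a union of at most $r$ \emph{lobes} of comparable mass. The chain has a spectral gap $\lambda$ inside the lobes, and nothing is assumed about its passages between them. A constant $\Theta$ bounds the factor by which the relative weight of a mode can grow.

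\paragraph{Result}
Up to logarithmic factors, the following choices give relative error $\eps$ with about $NT$ rebirths.
\begin{center}
\begin{tabular}{lcc}
 & particles $N$ & Markov steps per rebirth\\ \hline
one lobe per mode & $\Theta T/\eps^2$ & $1/\lambda$\\
$r$ lobes per mode & $kr^6\Theta^2T^2/\eps^2$ & $1/\lambda$
\end{tabular}
\end{center}
Both powers of $T$ are optimal under our assumptions, and so is the length of the chains, up to logarithms. In the first case we prove more: any finite summary of the run has almost the same law as under exact rebirths.

Let us place these results. Exact rebirths are analysed in \cite{Sk,CR,GHM}, and a region-based variant in \cite{Bu}. With Markov moves, \cite{CG} treats the large population limit when a fixed proportion of particles is killed at each step, and \cite{SSDK} replaces nested sampling by a sequential Monte Carlo sampler. Finite-sample bounds for such samplers are given in \cite{MMS,LCV} and, for multimodal targets, in \cite{Sc,MS,LS}. There, the particles are moved along a prescribed sequence of distributions. Here, the particles decide how often each kernel is applied. The operator that propagates an error is therefore random, and depends on the future of that error. We know of no earlier polynomial bound for Definition \ref{def} in terms of a spectral gap, even with one mode and no tuning.

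Several ingredients are borrowed. Warm starts are used to replace mixing times by relaxation times in \cite{SVV}, and are propagated through a particle system in \cite{MMS}. Trees of modes appear in \cite{Sc}, and $\Theta^{-1}$ is a version of the persistence of \cite{WSH}. The use of a few slow eigenfunctions follows \cite{KLV}, and our truncation argument is in the spirit of \cite{GMT}. Section \ref{sec:L2} adapts the martingale of \cite{Vi,CDGR1}. The new steps are an occupation estimate that holds for every tuning rule (Lemma \ref{occ}), and a pathwise bound on the random propagator (Section \ref{sec:mart}).

\section{Main result}

\subsection{Notation and assumptions}

We write $\pi_A=\pi(\,\cdot\,|A)$, and $\V_\mu(f)$ for the variance of $f$ under $\mu$. The letters $c,c',c_0$ denote positive absolute constants. The first assumption says that no value of $L$ carries most of the remaining mass.

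\begin{Ass}[{\bf TP}] (Thin Plateaus) For $1\leq j\leq J$, one has $p_j\geq p_{j-1}/2$.
\end{Ass}

For $0\leq j\leq J$, let $\calC_j$ be a partition of $E_j$ into at most $k$ sets of positive measure, called modes. For $j\geq 1$, each mode of $\calC_j$ is contained in a mode of $\calC_{j-1}$. Define
$$\Theta=\max\left\{\frac{\eta_j(C)}{\eta_i(C)}:\ i\leq j,\ C\in\calC_i\right\}\geq1.$$
The choice $\calC_j=\{E_j\}$ gives $k=\Theta=1$.

\begin{Ass}[{\bf LM}] (Local Mixing) There are integers $m,r,M\geq1$ and a number $\lambda\in(0,1]$ with the following properties. Each $\calK_j$ has at most $M$ elements. Each $K\in\calK_j$ equals $P^m$ for a Markov kernel $P$ such that, for every $C\in\calC_j$:
\begin{itemize}
\item[(i)] $P(x,C)=1$ for $x\in C$, and $P$ is self-adjoint and nonnegative definite on $L^2(\pi_C)$;
\item[(ii)] $C$ is the union of at most $r$ sets $A$, called lobes, with $\pi_C(A)\geq1/r$ and
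\begin{equation}\label{poinc}
\lambda\sum_A\pi_C(A)\,\V_{\pi_A}(f)\leq\pi_C\big(f(I-P)f\big),\qquad f\in L^2(\pi_C).
\end{equation}
\end{itemize}
\end{Ass}

The lobes may overlap, and may depend arbitrarily on $j$ and $K$. For $r=1$, (ii) says that $P$ has spectral gap at least $\lambda$ on each mode. Nonnegativity holds for any lazy reversible kernel. A tuning parameter stored on $b$ bits corresponds to $M\leq2^b$.

\subsection{Main result}

\begin{The}\label{main}
There is an absolute constant $c_0$ for which the following holds. Assume (TP) and (LM). Let $\eps,\delta\in(0,1/2]$, and suppose that
$$N\geq c_0\,\frac{r^6\Theta^2(1+T)^2}{\eps^2}\Big(k+\log\frac{JMr}{\delta}\Big),\qquad m\geq\frac{c_0}{\lambda}\log\frac{JMN}{\delta}.$$
Then, for every tuning rule and every measurable $\ph$ with $|\ph|\leq1$, with probability at least $1-\delta$,
$$|p_j^N-p_j|\leq\eps p_j\quad\text{and}\quad|\gamma_j^N(\ph)-\gamma_j(\ph)|\leq\eps p_j\qquad\text{for all }0\leq j\leq J.$$
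\end{The}

On this event, $|Z^N(\ph)-\pi(L\ph)|\leq\eps Z$. Moreover, there are $N\sum_j\theta_j\leq N\log(1/p_J^N)\leq N(T+1)$ rebirths, so the run uses at most $mN(T+1)$ Markov steps.

When $r=1$, we can identify the law of the output. Call \emph{ideal} the algorithm in which $K_j(x,\cdot)=\pi_C$ for $x\in C\in\calC_j$. Given the history of their modes, its particles are independent, each with the law $\pi_C$ of its current mode. Their modes therefore form a discrete time Fleming-Viot system. The underlying chain goes from $C\in\calC_{j-1}$ to a mode $C'\in\calC_j$ contained in $C$ with probability $\pi(C')/\pi(C)$, and is killed otherwise.

A \emph{type map} is a measurable map $\tau$ from $E$ to a set of $Q$ elements such that $\tau(x)$ determines the value $L(x)$ and the modes containing $x$. The coarsest one has $Q\leq k(J+1)$, and one can append any rounded observable to it. The \emph{record} of a run lists the types of all the particles and the survivors chosen at all the rebirths.

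\begin{The}\label{transfer}
Assume (LM) with $r=1$. For every tuning rule and type map, the total variation distance between the laws of the record under Definition \ref{def} and under the ideal algorithm is at most
$$\Delta=3J^2N^2M\sqrt Q\,e^{-\lambda m}.$$
\end{The}

The positions themselves need not be close to independent. In particular, the total variation mixing time of $P$ may be infinite.

\begin{Cor}\label{sharp}
Assume (TP) and (LM) with $r=1$. Let $\eps\in(0,1]$, and let $\ph$ be a function of the type with $|\ph|\leq1$. Each of the events $\{|p_j^N-p_j|>\eps p_j\}$ and $\{|Z^N(\ph)-\pi(L\ph)|>\eps Z\}$ has probability at most
$$\frac{2(1+3\Theta T)}{N\eps^2}+\Delta.$$
\end{Cor}

\subsection{Some comments on the bounds}

For the ideal algorithm with one mode, $p_J^N$ is a product of independent binomial proportions. Its relative variance is
$$\prod_{j=1}^J\Big(1+\frac{p_{j-1}/p_j-1}{N}\Big)-1\geq\frac TN,$$
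so the order $T/N$ in Corollary \ref{sharp} is the right one. Some dependence on $\Theta$ is also unavoidable. If $E_J$ lies in a mode $C\in\calC_0$ with $\pi(C)\ll1/N$, then with high probability no particle ever visits it.

The next two statements concern the uniform measure on $\{0,1\}^{J+1}$, with $E_j=\{x_1=\dots=x_j=1\}$ and $\calC_j=\{E_j\}$. Thus $p_j=2^{-j}$, $T=J\log2$ and $k=\Theta=1$.

\begin{Pro}\label{short}
For every $\lambda\in(0,1]$, there are kernels satisfying (LM) with $r=M=1$ such that, for all $N$, $m$ and $n\leq J$,
$$\P(p_n^N\geq p_n/2)\leq N2^{-n}+4nm\lambda.$$
\end{Pro}

Take $n=\lceil\log_2(8N)\rceil$. We see that accuracy at all levels requires either $N>e^T/8$ or $m\geq c/(\lambda\log N)$. Hence the quality of a run is not governed by the product $Nm$. This agrees with the Gaussian experiment in \cite{CR}, where increasing $N$ was less effective than increasing $m$ at equal cost.

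\begin{Pro}\label{tuning}
There are kernels satisfying (LM) with $r=M=2$ and $\lambda=1$, and a tuning rule, such that for all $N$ and $m$,
$$\P(p_J^N\leq2p_J)\leq c'\big(e^{-cJ/\sqrt N}+Je^{-cN}\big).$$
\end{Pro}

So the probability is overestimated whenever $\log T\ll N\ll T^2$, and the exponent of $T$ in Theorem \ref{main} is optimal. Tuning is harmless without bottlenecks, but it can create a systematic error in their presence.

We do not know whether $T^2$ can be replaced by $T$ when $r\geq2$ and $M=1$. The powers of $r$ and $\Theta$ in Theorem \ref{main} have not been optimized. Our bounds also require $m$ to grow like $\log N$, and do not address the limit $N\to\infty$ with $m$ fixed.

\subsection{Comparison with the continuous case}

For one mode and no tuning, the rounding of $L$ can be removed. Suppose that $L$ is a strictly increasing function of a variable $\ell>0$ that has the standard exponential law under $\pi$. Fix $T\geq1$. For $t\leq T$, let $\pi^t=\pi(\,\cdot\,|\ell>t)$. Let $P_t$ be Markov kernels on $\{\ell>t\}$, jointly measurable in $(t,x)$, that are self-adjoint and nonnegative on $L^2(\pi^t)$ with spectral gap at least $\lambda\in(0,1]$.

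The algorithm repeatedly kills the particles with the smallest value $t$ of $\ell$, and rebirths use $P_t^m$. Let $B_T$ be the number of killings at levels $t\leq T$.

\begin{Ass}[{\bf RL}] (Regularity in the Level) There is $\Lambda\geq1$ such that, for $0\leq s\leq t\leq T$ with $t-s\leq1$, some measurable function $D\geq0$ satisfies $\pi^t(D)\leq\Lambda(t-s)$ and
$$\|P_u(x,\cdot)-P_t(x,\cdot)\|_{tv}\leq D(x)\qquad\text{for }s\leq u\leq t\text{ and }\ell(x)>t.$$
\end{Ass}

This holds with $\Lambda=2$ for every Metropolis kernel obtained by rejecting the moves of a fixed $\pi$-reversible kernel $q$ that leave $\{\ell>t\}$. Indeed, $D(x)=q(x,\{s<\ell\leq t\})$ satisfies $\pi^t(D)\leq e^{t-s}-1$.

\begin{Cor}\label{poisson}
Assume (RL), and let $\delta\in(0,1/2]$. If $m\geq c_0\lambda^{-1}\log\big(NT\Lambda/(\lambda\delta)\big)$, then the law of $B_T$ is within $\delta$ in total variation of the Poisson law with mean $NT$.
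\end{Cor}

The Poisson law is exact for independent rebirths \cite{GHM}. The confidence intervals derived from it therefore lose at most $\delta$ in coverage when Markov moves are used.

\subsection{Some examples}

Let $\pi$ be uniform on a convex body of $\R^d$, and consider hit-and-run. From $x$, it draws a uniform direction, then a uniform point in the segment of $E_j$ through $x$ in that direction. It is an average of orthogonal projections, hence self-adjoint and nonnegative.

On a convex body whose diameter is at most $\varrho$ times its inradius, its conductance is at least $c/(d\varrho)$ \cite[Theorem 4.2]{LV}. Its spectral gap is therefore at least $c/(d\varrho)^2$, by Cheeger's inequality \cite{LaS}. We assume (TP) in both examples.

\paragraph{Convex level sets}
If all the $E_j$ are such bodies, Corollary \ref{sharp} gives relative error $\eps$ after $O(d^2\varrho^2(1+T)^2/\eps^2)$ steps, up to a logarithm. The way in which $L$ grows from one level set to the next plays no role.

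\paragraph{Unions of convex sets}
Take as modes the connected components of $E_j$. Suppose that each is a union of at most $r$ bodies as above, each filling a fraction at least $1/r$ of the component. Such unions arise when $L$ is a maximum of quasi-concave functions.

In a given direction, the Dirichlet form on a mode $C$ is $1/\mathrm{vol}(C)$ times the integral of $\min_a\int_I(f-a)^2$ over the segments $I$ of $C$. A convex set $A\subset C$ meets each line inside a single segment. Hence $\pi_C(f(I-P)f)$ is at least $\pi_C(A)$ times the Dirichlet form of hit-and-run on $A$. Summing over $A$ gives (LM) with $\lambda=c/(rd^2\varrho^2)$.

Theorem \ref{main} then bounds the cost by a polynomial in $d,\varrho,r,k,\Theta,T,1/\eps$ and $\log J$. The bound does not depend on how narrow the necks between the bodies are.

\section{Proof}

\subsection{Low-rank approximation of the moves}

For $K\in\calK_j$, we set $Kf=0$ outside $E_j$. Define
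$$\|f\|_j=\max_{C\in\calC_j}\pi_C(f^2)^{1/2}.$$
Since the partitions are nested,
\begin{equation}\label{mono}
\|f\|_i\leq\|f\|_j\qquad\text{if }i\leq j\text{ and }f\text{ vanishes outside }E_j.
\end{equation}
Put $\alpha=e^{-\lambda m}$ if $r=1$, and $\alpha=4re^{-\lambda m/4}$ otherwise. The next lemma is proved in Section \ref{sec:rank}.

\begin{Lem}\label{rank}
For $K\in\calK_j$ and $C\in\calC_j$, there are measurable functions $\chi_{K,C,a}$, $1\leq a\leq r$, that vanish outside $C$ and satisfy $|\chi_{K,C,a}|\leq2r$ and $\pi_C(\chi_{K,C,a}^2)\leq1$, with the following property. If
$$\bar Kf=\sum_{C\in\calC_j}\sum_{a=1}^r\pi_C(f\chi_{K,C,a})\,\chi_{K,C,a},\qquad R_K=K-\bar K,$$
then $R_K$ has norm at most $\alpha$ on each $L^2(\pi_C)$. If $r=1$, one may take $\chi_{K,C,1}=\un_C$.
\end{Lem}

For bounded $f$, the functions $\bar Kf$ and $R_Kf$ are defined at every point, are bounded, and vanish outside $E_j$. They satisfy
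\begin{equation}\label{ops}
|\bar Kf|\leq2r^2\|f\|_j,\qquad\|R_Kf\|_j\leq\alpha\|f\|_j.
\end{equation}

\subsection{Occupation estimate}

Let $\hat\eta_j$ be the empirical probability measure of the survivors at step $j$, with $\hat\eta_j=0$ if there are none. Then $\hat\eta_j\leq N\eta^N_{j-1}$. Given the past and the choice of $K_j$, the particles born at step $j$ are independent with law $\hat\eta_jK_j$. Define the random measures
$$\xi_0=\eta_0^N-\pi,\qquad\xi_j=\frac1N\sum_{y\text{ born at step }j}(\delta_y-\hat\eta_jK_j),$$
$$W_j=\sum_{i=0}^j\xi_i,\qquad A_j=\pi+\sum_{i=1}^j\theta_i\hat\eta_iK_i.$$
Among the particles created at steps $0,\dots,j$, those lying in $E_j$ are exactly those alive after step $j$. Hence, for bounded $f$ vanishing outside $E_j$,
\begin{equation}\label{comp}
W_j(f)=\eta_j^N(f)-A_j(f),\qquad\E[\eta_j^N(f)]=\E[A_j(f)].
\end{equation}

The following estimate shows that no tuning rule can steer the particles into a prescribed set of very small measure.

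\begin{Lem}\label{occ}
If $JMN\alpha\leq1/2$, then $\E[\eta_j^N(|f|)]\leq6Jr^2\|f\|_j$ for every $j$ and every bounded measurable $f$.
\end{Lem}

\begin{proof}
We may assume that $f\geq0$ and that $f$ vanishes outside $E_j$. We argue by induction on $j$, the case $j=0$ being clear. For $1\leq i\leq j$, \eqref{mono} and \eqref{ops} give, whichever kernel is chosen,
$$\theta_i\hat\eta_i(K_if)\leq2r^2\|f\|_j+N\sum_{K\in\calK_i}\eta^N_{i-1}(|R_Kf|).$$
Each $R_Kf$ is a deterministic function with $\|R_Kf\|_{i-1}\leq\alpha\|f\|_j$. By \eqref{comp} and the induction hypothesis,
$$\E[\eta^N_j(f)]\leq\big(1+2Jr^2+JMN\alpha\cdot6Jr^2\big)\|f\|_j\leq6Jr^2\|f\|_j.\qedhere$$
\end{proof}

\subsection{Coupling with the Fleming-Viot system}

\begin{proof}[Proof of Theorem \ref{transfer}]
We may assume that $JMN\alpha\leq1/2$, since otherwise $\Delta>1$. For $K\in\calK_j$, set
$$d_K=\frac12\sum_q|R_K\un_{\{\tau=q\}}|,$$
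where $q$ runs over the types. For $x\in C\in\calC_j$, $d_K(x)$ is the total variation distance between the laws of $\tau$ under $K(x,\cdot)$ and under $\pi_C$. By Lemma \ref{rank} and the Cauchy-Schwarz inequality,
$$\|d_K\|_j\leq\frac\alpha2\max_{C\in\calC_j}\sum_q\pi_C(\tau=q)^{1/2}\leq\frac{\alpha\sqrt Q}2.$$

The ideal record evolves autonomously. The types determine who is killed, the survivor is chosen uniformly, and the law of the new type is determined by the type of that survivor.

We construct an ideal record alongside the true run, with the same initial types. While the records agree, we choose the same survivor $x$ and couple the two new types maximally. Given the whole past and $x$, they differ with probability $d_{K_j}(x)$. After a first difference, the two evolve independently. The probability that the records differ is thus at most
$$\sum_{j=1}^J\E\big[N\theta_j\hat\eta_j(d_{K_j})\big]\leq N^2\sum_{j=1}^J\sum_{K\in\calK_j}\E\big[\eta^N_{j-1}(d_K)\big].$$
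By Lemma \ref{occ} and \eqref{mono}, this is at most $N^2JM\cdot6J\cdot\alpha\sqrt Q/2=\Delta$.
\end{proof}

\subsection{$L^2$ estimate}\label{sec:L2}

\begin{Pro}\label{var}
Assume (TP) and $N\geq2(1+3\Theta T)$. For the ideal algorithm, $n\leq J$ and $|\ph|\leq1$, one has
$$\E[\gamma_n^N(\ph)]=\gamma_n(\ph),\qquad\V\big(\gamma_n^N(\ph)\big)\leq\frac{2(1+3\Theta T)}N\,p_n^2.$$
\end{Pro}

\begin{proof}
For $j\leq n$, let $u_j$ equal $\pi_C(\ph\un_{E_n})$ on each $C\in\calC_j$, and $0$ outside $E_j$. Put
$$G_j=\gamma_j^N(u_j),\quad\hat G_j=\gamma^N_{j-1}(u_j),\quad H_j=\gamma_j^N(u_j^2),\quad\hat H_j=\gamma^N_{j-1}(u_j^2).$$
Reveal first the initial modes. At each step $j$, reveal who survives and in which mode of $\calC_j$, then the survivors chosen at the rebirths. Reveal the positions only at the end. In this filtration,
$$\gamma_n(\ph),\ G_0,\ \hat G_1,\ G_1,\ \dots,\ \hat G_n,\ G_n,\ \gamma_n^N(\ph)$$
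is a martingale. Given the past, each increment is a sum of independent centered terms. Using $\theta_jp_j^N\leq p^N_{j-1}-p^N_j$ in the third line, we get
\begin{align*}
N\,\E[(G_0-\gamma_n(\ph))^2]&\leq\E[p_0^NH_0],\\
N\,\E[(\hat G_j-G_{j-1})^2]&=\E[p^N_{j-1}(\hat H_j-H_{j-1})],\\
N\,\E[(G_j-\hat G_j)^2]&\leq\E[(p^N_{j-1}-p_j^N)\hat H_j],\\
N\,\E[(\gamma_n^N(\ph)-G_n)^2]&\leq\E[(p_n^N)^2-p_n^NH_n].
\end{align*}
Since $\E[p_j^NH_j]=\E[p_j^N\hat H_j]$, summation gives
\begin{equation}\label{sum}
N\,\V(\gamma_n^N(\ph))\leq\E[(p_n^N)^2]+2\sum_{j=1}^n\E[(p^N_{j-1}-p^N_j)\hat H_j].
\end{equation}

Let $v_j,F_j,\hat F_j$ be $u_j,G_j,\hat G_j$ for the test function $1$, so that $F_n=p_n^N$. We have $|u_j|\leq v_j\leq\Theta p_n/p_j$, hence $\hat H_j\leq\Theta(p_n/p_j)\hat F_j$. By the martingale property,
$$\E[(p^N_{j-1}-p^N_j)\hat F_j]=\E[p^N_{j-1}F_{j-1}]-\E[p^N_jF_j].$$
Set $b_j=\E[p_j^NF_j]/(p_jp_n)$ and $s=\max_{j\leq J}\E[(p_j^N/p_j)^2]$. Then $b_0=1\leq b_n$, and $b_j\leq s$ by the Cauchy-Schwarz inequality. From \eqref{sum},
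\begin{align*}
\frac{N\,\V(\gamma_n^N(\ph))}{p_n^2}&\leq s+2\Theta\sum_{j=1}^n\Big(b_{j-1}\frac{p_{j-1}}{p_j}-b_j\Big)\\
&\leq s+2\Theta s\sum_{j=1}^n\Big(\frac{p_{j-1}}{p_j}-1\Big)\leq s(1+3\Theta T),
\end{align*}
because $x-1\leq\frac32\log x$ on $[1,2]$. Taking $\ph=1$ and maximizing over $n$ gives $s-1\leq s/2$. Thus $s\leq2$, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The bound is trivial if $N<2(1+3\Theta T)$. Otherwise, consider the ideal algorithm. By Proposition \ref{var} and Minkowski's inequality, $Z^N(\ph)$ has mean $\pi(L\ph)$ and variance at most $2(1+3\Theta T)Z^2/N$. Apply Chebyshev's inequality to $Z^N(\ph)$ and to $p_j^N$, then Theorem \ref{transfer}.
\end{proof}

\subsection{Martingale analysis with a random propagator}\label{sec:mart}

We now prove Theorem \ref{main}. We use the following concentration bound, proved in Section \ref{sec:conc}.

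\begin{Lem}\label{conc}
If $|f|\leq1$, $f$ vanishes outside $E_j$, and $0<t\leq1$, then
$$\P(|W_j(f)|>6t)\leq4e^{-Nt^2}.$$
\end{Lem}

Define $t>0$ by $Nt^2=k+\log(40JMr/\delta)$. The hypothesis on $N$ implies that $k,r,\Theta$ and $1/\eps$ are at most $N$. Hence, for $c_0$ large enough, the two hypotheses give
\begin{equation}\label{small}
t\leq\frac{\eps}{1000\,r^3\Theta(1+T)},\qquad\alpha\leq\frac{\eps\delta}{10^6J^3M^2Nkr^4\Theta}.
\end{equation}
For $0\leq n\leq J$, put $\Phi_n=\{\ph\un_{E_n},\un_{E_{n+1}}\}$, with $E_{J+1}=\emptyset$.

\paragraph{Step 1: a good event}
Apply Lemma \ref{conc} to $W_n$ and the functions of $\Phi_n$. Apply it also to $W_{i-1}$ and the functions $(2r)^{-1}\sum_{C\in\calC_i}\pm\chi_{K,C,a}$, for all $i\geq1$, $K\in\calK_i$, $a\leq r$ and all choices of signs. This makes at most $5JMr2^k$ applications. With probability at least $1-\delta/2$, we therefore have, for all these indices and all $f\in\Phi_n$,
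\begin{equation}\label{good1}
|W_n(f)|\leq6t,\qquad\sum_{C\in\calC_i}\sum_{a=1}^r|W_{i-1}(\chi_{K,C,a})|\leq12r^2t.
\end{equation}

Next, for $1\leq i\leq J$, define the deterministic function
$$\Psi_i=\sum7^{s-1}\,|R_{K^1}\cdots R_{K^s}g|.$$
The sum runs over $s\geq1$, over levels $i=i_1<\dots<i_s\leq J$, over kernels $K^l\in\calK_{i_l}$, and over functions $g$ that either belong to some $\Phi_n$ or are one of the functions $\chi$ of a level greater than $i_s$.

There are at most $5JMkr$ choices of $g$, and at most $M(JM)^{s-1}$ choices of levels and kernels. By \eqref{mono} and \eqref{ops}, $\|R_{K^1}\cdots R_{K^s}g\|_i\leq\alpha^s$. Since $7JM\alpha\leq1/2$, it follows that
$$\|\Psi_i\|_i\leq10JM^2kr\alpha.$$
The function $\Psi_i$ vanishes outside $E_i$. By Lemma \ref{occ} and \eqref{comp}, the variable
$$\Sigma=\sum_{i=1}^J(\eta^N_{i-1}+A_{i-1})(\Psi_i)$$
has expectation at most $120J^3M^2kr^3\alpha$. Markov's inequality and \eqref{small} show that, with probability at least $1-\delta/2$,
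\begin{equation}\label{good2}
196\,r\Theta\,\Sigma\leq\eps/4.
\end{equation}
From now on we fix a run satisfying \eqref{good1} and \eqref{good2}. The rest of the proof is deterministic.

\paragraph{Step 2: an exact formula for the error}
Fix $n\leq J$ and $f\in\Phi_n$, and suppose that
\begin{equation}\label{hyp}
1/2\leq p_j^N/p_j\leq2\qquad\text{for all }j\leq n.
\end{equation}
Put $\kappa_j=\theta_j/(1-\theta_j)=p^N_{j-1}/p_j^N-1$. By (TP), $\kappa_j\leq7$ for $j\leq n$. Since $x\leq4\log(1+x)$ on $[0,7]$,
\begin{equation}\label{kappa}
\sum_{j=1}^n\kappa_j\leq4\log(1/p_n^N)\leq4(1+T).
\end{equation}

With the kernels and proportions of this run, define backwards
$$u_n=f,\qquad u_{j-1}=(1-\theta_j)u_j+\theta_jK_ju_j.$$
The function $u_{j-1}$ vanishes outside $E_j$. We have
$$\eta_j^N=(1-\theta_j)\hat\eta_j+\theta_j\hat\eta_jK_j+\xi_j,$$
and the restriction of $\gamma^N_{j-1}$ to $E_j$ is $p_j^N\hat\eta_j$. Therefore
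$$\gamma_j^N(u_j)=\gamma^N_{j-1}(u_{j-1})+p_j^N\xi_j(u_j).$$
Moreover $\pi(u_0)=\pi(f)=\gamma_n(f)$, because every kernel is invariant. Setting $z_j=p_j^Nu_j/p_n$, we obtain
$$\frac{\gamma_n^N(f)-\gamma_n(f)}{p_n}=\sum_{j=0}^n\xi_j(z_j).$$
The recursion becomes $z_{j-1}=z_j+\kappa_jK_jz_j$, that is,
\begin{equation}\label{z}
z_j=z_n+\sum_{j<i\leq n}\kappa_iK_iz_i.
\end{equation}
Exchanging the two sums yields
\begin{equation}\label{err}
\frac{\gamma_n^N(f)-\gamma_n(f)}{p_n}=W_n(z_n)+\sum_{i=1}^n\kappa_iW_{i-1}(K_iz_i).
\end{equation}
The functions $z_i$ depend on the future of the run, so we bound these terms pathwise. By \eqref{good1} and \eqref{hyp}, $|W_n(z_n)|\leq12t$.

\paragraph{Step 3: the low-rank part}
Let $C\in\calC_j$ and $i>j$. The set $C\cap E_i$ is a union of modes of $\calC_i$, and $K_i$ preserves $\pi$ on each of them. Hence $\pi(\un_C|u_{i-1}|)\leq\pi(\un_C|u_i|)$. Iterating gives $\pi(\un_C|u_j|)\leq\pi(C\cap E_n)$, so that
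$$\pi_C(|z_j|)\leq\frac{p_j^N}{p_j}\,\frac{\eta_n(C)}{\eta_j(C)}\leq2\Theta.$$
Thus $\bar K_iz_i$ is a combination of the functions $\chi_{K_i,C,a}$ with coefficients at most $4r\Theta$ in absolute value. By \eqref{good1} and \eqref{kappa},
\begin{equation}\label{low}
\sum_{i=1}^n\kappa_i|W_{i-1}(\bar K_iz_i)|\leq192\,r^3\Theta(1+T)t.
\end{equation}

\paragraph{Step 4: the remainder}
Write $R_i=R_{K_i}$. By \eqref{z},
$$R_iz_i=R_iz_n+\sum_{i<l\leq n}\kappa_lR_i\bar K_lz_l+\sum_{i<l\leq n}\kappa_lR_iR_lz_l.$$
Substitute the same identity for $R_lz_l$, and repeat. The levels increase, so the procedure ends. It expresses $R_iz_i$ as a combination of the functions $R_{K^1}\cdots R_{K^s}g$ from the definition of $\Psi_i$, each used at most once.

Each coefficient is a product of $s-1$ factors $\kappa_l\leq7$ and of one last factor. The last factor is either $p_n^N/p_n\leq2$, or $\kappa_l$ times a coefficient from Step 3. Hence $|R_iz_i|\leq28r\Theta\Psi_i$ everywhere. By \eqref{comp} and \eqref{good2},
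\begin{equation}\label{rem}
\sum_{i=1}^n\kappa_i|W_{i-1}(R_iz_i)|\leq196\,r\Theta\,\Sigma\leq\eps/4.
\end{equation}

\paragraph{Step 5: induction on the level}
Combine \eqref{err}, \eqref{low}, \eqref{rem} and \eqref{small}. We find that \eqref{hyp} implies
$$|\gamma_n^N(f)-\gamma_n(f)|\leq\eps p_n/2\qquad\text{for }f\in\Phi_n.$$
For $n<J$, we have $\gamma_n^N(\un_{E_{n+1}})=p^N_{n+1}$. By (TP), it follows that $|p^N_{n+1}-p_{n+1}|\leq\eps p_{n+1}$, so \eqref{hyp} holds for $n+1$. It holds for $n=0$ because $p_0^N=p_0=1$. This proves Theorem \ref{main}.\qed

\section{Technical results}

\subsection{Proof of Lemma \ref{rank}}\label{sec:rank}

Fix $K=P^m$ and a mode $C$, and work in $L^2(\pi_C)$. If $r=1$, the spectrum of $P$ on centered functions lies in $[0,1-\lambda]$, and the claim follows.

In general, suppose that $f$ has mean zero on every lobe. Then \eqref{poinc} gives $\langle f,Pf\rangle\leq(1-\lambda)\|f\|^2$. Such functions form a subspace of codimension at most $r$. So the spectral subspace of $P$ for $(1-\lambda,1]$ has dimension at most $r$. Let $\psi_a$ be an orthonormal eigenbasis of it, with eigenvalues $\mu_a$, and put $\tilde\chi_a=\mu_a^{m/2}\psi_a$. Then
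$$\Big\|P^m-\sum_a\tilde\chi_a\otimes\tilde\chi_a\Big\|\leq e^{-\lambda m}.$$

Fix $a$ and set $g_n=(P^n|\psi_a|-2r)_+$. By Markov's inequality, $\pi_C(g_n>0)\leq1/(2r)$. Hence $\pi_A(g_n>0)\leq1/2$ for every lobe $A$, and so $\V_{\pi_A}(g_n)\geq\pi_A(g_n^2)/2$. Now \eqref{poinc} gives
$$\langle g_n,Pg_n\rangle\leq(1-\lambda/2)\|g_n\|^2.$$
We also have $0\leq g_{n+1}\leq Pg_n$. The Cauchy-Schwarz inequality for the nonnegative form $\langle\cdot,P\cdot\rangle$ then yields
$$\|g_{n+1}\|^2\leq\langle g_{n+1},Pg_n\rangle\leq(1-\lambda/2)\|g_{n+1}\|\,\|g_n\|.$$
Thus $\|g_n\|\leq e^{-\lambda n/2}$.

Let $\chi_a$ be a measurable version of $\tilde\chi_a$, truncated to $[-2r,2r]$. For $n=\lfloor m/2\rfloor$, we have $|\tilde\chi_a|\leq P^n|\psi_a|$ almost everywhere. Therefore $\|\chi_a-\tilde\chi_a\|\leq e^{-\lambda(m-1)/4}$, and
$$\Big\|P^m-\sum_a\chi_a\otimes\chi_a\Big\|\leq e^{-\lambda m}+2re^{-\lambda(m-1)/4}\leq4re^{-\lambda m/4}.$$
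Add zero functions if there are fewer than $r$ eigenfunctions.\qed

\subsection{Proof of Lemma \ref{conc}}\label{sec:conc}

Suppose first that $0\leq f\leq1$, and put $X=\eta_j^N(f)\leq1$ and $A=A_j(f)$. A variable $Y\in[0,1]$ satisfies $\E[e^{uY}]\leq\exp((e^u-1)\E[Y])$ for every real $u$. Apply this conditionally to the values of $f$ at the particles, in their order of creation. We obtain
$$\E\big[\exp\big(N(uX-(e^u-1)A)\big)\big]\leq1.$$
Take $u=\pm t$. With probability at least $1-2e^{-Nt^2}$,
$$tX-(e^t-1)A\leq t^2\qquad\text{and}\qquad(1-e^{-t})A-tX\leq t^2.$$
The first inequality gives $A\geq X(1-t/2)-t$. The second gives $A\leq(X+t)(1+t)\leq X+3t$. Hence $|W_j(f)|=|X-A|\leq3t$. For a general $f$, treat its positive and negative parts separately.\qed

\subsection{Proof of Propositions \ref{short} and \ref{tuning}}

\begin{proof}[Proof of Proposition \ref{short}]
At level $j$, take $P(x,\cdot)=(1-\lambda)\delta_x+\lambda\eta_j$. Then $K_j(x,\cdot)=(1-b)\delta_x+b\eta_j$, with $b\leq m\lambda$. We may assume that $nb\leq1/2$. For $j\leq l\leq n$, conditionally on the past of the rebirths at step $j$, the mean of $\gamma_j^N(E_l)$ is at most
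$$\gamma^N_{j-1}(E_l)+b\,p_j^N\,p_l/p_j.$$
Let $\mathcal F_0$ be generated by the initial particles. Summing over $j$ gives
$$\E[p_l^N|\mathcal F_0]\leq\eta_0^N(E_l)+b\,p_l\sum_{j=1}^l\frac{\E[p_j^N|\mathcal F_0]}{p_j}.$$
So $y=\max_{l\leq n}\E[p_l^N]/p_l$ satisfies $y\leq1+nby$, whence $y\leq2$. The same inequality then gives
$$\E\big[p_n^N\un_{\{\eta_0^N(E_n)=0\}}\big]\leq2nb\,p_n.$$
We conclude with Markov's inequality and $\P(\eta_0^N(E_n)>0)\leq N2^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tuning}]
At level $j$, use two kernels. The first draws from $\eta_j$. The second keeps $x_{j+1}$ and redraws the later coordinates. Both are orthogonal projections, and they satisfy (LM) with $\lambda=1$ and the lobes $E_j\cap\{x_{j+1}=0\}$ and $E_j\cap\{x_{j+1}=1\}$. Choose the second kernel exactly when more than half of the survivors have $x_{j+1}=1$.

Let $S_j$ be the number of survivors at step $j$, and put $Y_j=2S_j/N-1$. Then $p_J^N/p_J=\prod_j(1+Y_j)$. Up to the killing at step $j$, the algorithm has neither read nor copied the coordinate $x_{j+1}$. Hence, given $S_1,\dots,S_j$ with $S_j=s\geq1$, we have $S_{j+1}=U+V$, where
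$$U\sim\mathrm{Bin}(s,1/2),\qquad V\sim\mathrm{Bin}(N-s,q)\text{ given }U,\qquad q=\max(U/s,1/2).$$

Suppose that $|Y_j|\leq1/2$, that is, $N/4\leq s\leq3N/4$. All expectations in this paragraph are conditional on $S_1,\dots,S_j$. By Khintchine's inequality,
$$\E[Y_{j+1}]=\frac{2(N-s)}N\,\E[(U/s-1/2)_+]\geq\frac c{\sqrt N}.$$
Moreover, $|S_{j+1}-N/2|\leq4|U-s/2|+|V-(N-s)q|$. Hoeffding's inequality gives $\E[Y_{j+1}^2]\leq c'/N$ and $\P(|Y_{j+1}|>1/2)\leq c'e^{-cN}$. The polynomial $1-y+2y^2$ is positive, and it dominates $1/(1+y)$ for $|y|\leq1/2$. Therefore, for $N$ larger than an absolute constant,
$$\E\big[(1+Y_{j+1})^{-1}\un_{\{|Y_{j+1}|\leq1/2\}}\big]\leq1-\frac{c}{2\sqrt N}.$$

Let $\Omega'$ be the event that $|Y_j|\leq1/2$ for all $j$. Since $S_1\sim\mathrm{Bin}(N,1/2)$, iteration gives
$$\P(\Omega')\geq1-c'Je^{-cN},\qquad\E\big[(p_J/p_J^N)\un_{\Omega'}\big]\leq2e^{-c(J-1)/(2\sqrt N)}.$$
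Markov's inequality concludes. Small values of $N$ are absorbed in the constants.
\end{proof}

\subsection{Proof of Corollary \ref{poisson}}

Let $h=T/J\leq1/2$. We compare the algorithm with the rounded one, given by Definition \ref{def} with $E_j=\{\ell>jh\}$ and $K_j=P_{jh}^m$.

Let $D$ be the function given by (RL) on $[(j-1)h,jh]$. Coupling the chains one step at a time shows that, for $u$ in this interval and $x\in E_j$,
$$\|P_u^m(x,\cdot)-K_j(x,\cdot)\|_{tv}\leq\sum_{i<m}P_{jh}^iD(x).$$
Round the right-hand side up to a multiple of $h$, and cap it at $1$. The resulting function $D_j$ takes at most $2+1/h$ values, and $\eta_j(D_j)\leq(m\Lambda+1)h$ by invariance.

Suppose that the two algorithms agree at level $(j-1)h$. If no particle lies outside $E_j$, they still agree at level $jh$. If exactly one does, we choose the same survivor $x$ and couple the rebirths maximally. They then still agree at level $jh$, except with probability at most $D_j(x)$. The probability that the algorithms ever disagree is therefore at most
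$$\sum_{j=1}^J\E\big[\un_{\{N\theta_j\geq2\}}+\un_{\{N\theta_j=1\}}\hat\eta_j(D_j)\big],$$
where the expectations refer to the rounded algorithm.

The $j$-th variable in this sum lies in $[0,1]$. It is a function of the record when the type consists of the rounded level and the value of $D_j$, so that $Q\leq(J+1)(2+1/h)$. In the ideal algorithm, as long as it has not stopped, $N\theta_j$ is binomial with parameters $N$ and $1-e^{-h}$, and the survivors have law $\eta_j$ given $\theta_j$. By Theorem \ref{transfer}, applied separately for each $j$, the sum is at most
$$Th\big(N^2+N(m\Lambda+1)\big)+J\Delta.$$

In the ideal algorithm, the number of killings is a sum of $NJ$ independent Bernoulli variables with parameter $1-e^{-h}$, unless the run stops early. This exception has probability at most $Jh^2$. Each Bernoulli variable is within $h^2$ of a Poisson variable with mean $h$. One more application of Theorem \ref{transfer} shows that the distance between the law of $B_T$ and the Poisson law with mean $NT$ is at most
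$$5TN^2m\Lambda h+(J+1)\Delta.$$
Take $J=\lceil10T^2N^2m\Lambda/\delta\rceil$. The first term is then at most $\delta/2$. The second is at most $(NTm\Lambda/\delta)^{c'}e^{-\lambda m}$. Since $m^{c'}e^{-\lambda m/2}\leq(2c'/\lambda)^{c'}$, it is also at most $\delta/2$ when $c_0$ is large enough.\qed

\end{document}
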